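\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\CR}{cr}

\begin{document}

\title[The Rigidity Threshold]{The Rigidity Threshold for Permutations of\\ a Finite Affine or Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a permutation of an $n$-dimensional affine or projective space over $\F_q$, and let $\delta$ be the proportion of $k$-flats that $f$ maps onto $k$-flats, lines of binary affine spaces being excluded. For $n\ge3$ we determine how large $\delta$ must be to force $f$ to be close to a collineation. If $\delta$ exceeds $\rho=(q^k-1)/(q^n-1)$, then $f$ differs from a collineation on a proportion at most $C\delta(1-\delta)/(q^k(\delta-\rho)^2)$ of the points, where $C$ is an absolute constant. Together with matching examples, this shows that the threshold has order $q^{-\min(k,n-k)}$, and that it is asymptotic to $\rho$ when $q^{2k-n}\to\infty$. The plane is exceptional. There $q^{3/2}$ lines need not suffice, but we prove that $q^{8/5}\log q$ lines do.
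\end{abstract}

\maketitle

\section{Introduction}

The fundamental theorems of affine and projective geometry say that, in dimension at least 2, a permutation of the points that carries every line onto a line comes from a semilinear map. The one exception is affine space over $\F_2$, where lines must be replaced by planes. We ask how much of the hypothesis is needed when the field is finite.

Throughout, $\G$ is the affine space $\AG(n,q)$ or the projective space $\PG(n,q)$, and $v_j$ is the number of points in a $j$-flat of $\G$. We always assume $1\le k\le n-1$, and $k\ge2$ if $\G=\AG(n,2)$. Thus $v_k\ge3$. A \emph{collineation} is a semi-affine bijection of $\AG(n,q)$, or a permutation of $\PG(n,q)$ induced by a semilinear bijection. We write $[m]=(q^m-1)/(q-1)$.

\begin{defn}
A permutation $f$ of $\G$ \emph{preserves} a $k$-flat $X$ if $f(X)$ is a $k$-flat. The number of preserved $k$-flats is $k\text{-affinity}(f)$, and their proportion among all $k$-flats is $\delta_k(f)$. We let $\dist(f)$ be the minimum, over all collineations $g$, of the proportion of points $x$ with $f(x)\ne g(x)$.
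\end{defn}

Clark, Hou and Mihailovs \cite{CHM}, continuing \cite{Hou}, introduced the $k$-affinity and studied the set $k\text{-spectrum}(n,q)$ of its values on permutations of $\AG(n,q)$. They showed that this set usually contains $0$; see \cite{Kol} for later work in that direction. At the other end, their Threshold Conjecture asserts that a permutation preserving more $k$-flats than a transposition is a collineation. They proved it for $k=1$, $q\ge3$ and for $k=q=2$. Koll\'ar, Lieblich, Olsson and Sawin \cite[Theorem 2.3.1]{KLOS} proved a probabilistic fundamental theorem for projective spaces of dimension $n>3$, which recovers a collineation from a map preserving a proportion $1-\epsilon$ of the lines, under a numerical smallness condition. In these results nearly all flats are assumed to be preserved. Other versions of the fundamental theorem, such as those in \cite{AS}, use few lines but prescribe their position.

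We show that a vanishing proportion of the flats, in arbitrary position, is enough to identify $f$ with a collineation at almost every point, and for $n\ge3$ we find the critical proportion. It has order $q^{-\min(k,n-k)}$, uniformly in $q$, $n$ and $k$. For instance, a permutation of $\F_2^{2k}$ that preserves a proportion $K2^{-k}$ of the $k$-flats is affine outside a proportion $O(1/K)$ of the points.

The results are stated in Section 2, and the examples showing their sharpness are in Section 3. In Section 4 we use eigenvalue inequalities to pass from $k$-flats to lines or planes. Section 5 recovers a collineation from almost all collinear triples. The proof for $n\ge3$ is completed in Section 6. The plane requires a different argument, based on cross-ratios, which is given in Section 7 together with an application to unique representability of matroids. In the plane our upper and lower bounds do not meet.

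\section{When $k\text{-affinity}(f)$ Is Large}

Put $\delta=\delta_k(f)$ and, when $\delta>\rho$, define $\eta$ by
\[
\rho=\frac{q^k-1}{q^n-1},\qquad \eta=\frac{\delta(1-\delta)}{q^k(\delta-\rho)^2}.
\]
In both geometries $\rho=(v_k-1)/(v_n-1)$ is the proportion of the $k$-flats through a point that contain a given second point. Note that $\frac12q^{k-n}\le\rho<q^{k-n}\le\frac12$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for $n\ge3$, every permutation $f$ of $\G$ with $\delta>\rho$ satisfies
\[
\dist(f)\le C\eta .
\]
Moreover, $\dist(f)\le(1+o(1))\eta$ as $\eta\to0$, uniformly in $q$, $n$, $k$ and $f$.
\end{thm}

\begin{thm}\label{plane}
There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$, and let $f$ be a permutation of $\AG(2,q)$ or $\PG(2,q)$ that preserves at least $q^{8/5}\log q$ lines. Then there is a collineation $g$ with $f(L)=g(L)$ for every preserved line $L$, and $\dist(f)\le\eta$.
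\end{thm}

We first record two consequences of Theorem~\ref{main}.

\begin{cor}\label{threshold}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] If $K\ge2$ and $\delta\ge Kq^{-\min(k,n-k)}$, then $\dist(f)\le 4C/(\delta q^k)\le4C/K$.
\item[(ii)] If $0<\gamma\le1$ and $\delta\ge(1+\gamma)\rho$, then $\dist(f)\le8C\gamma^{-2}q^{n-2k}$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\delta-\rho\ge\delta/2$ in (i), and $\delta-\rho\ge\gamma\delta/2$ in (ii).
\end{proof}

The spectrum for hyperplanes over $\F_2$ was found in \cite[Section 5]{CHM} to be $\{2^i-2:1\le i\le n+1\}$. Its upper part remains sparse for every field and every fixed codimension.

\begin{cor}
Fix $q$, an integer $c\ge1$ and a real number $\delta_0>q^{-c}$. The number of elements of $(n-c)\text{\rm-spectrum}(n,q)$ that are at least $\delta_0$ times its maximum is bounded independently of $n$.
\end{cor}

\begin{proof}
Let $n\ge c+2$ and $\delta\ge\delta_0$. After composition with a collineation, $f$ moves at most $s=\lceil Cq^c/(\delta_0-q^{-c})^2\rceil$ points. After conjugation by an affine map, these points lie in a fixed flat of dimension $\min(s,n)$. Neither operation changes the affinity, so it has at most $(q^s)!$ possible values.
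\end{proof}

\section{Examples at the Threshold}

Here $\G=\AG(n,q)$, which has at most $q^{n^2+n+1}$ collineations. In the first two examples $q^{n-1}\to\infty$.

\begin{exmp}\label{shear}
Permute each line of one parallel class independently at random. Every $k$-flat parallel to this class is preserved, so $\delta\ge\rho$. The number of agreements with a given collineation is a sum of $q^{n-1}$ independent variables in $[0,q]$, each of mean at most 1. By Hoeffding's inequality it exceeds $(1/q+\gamma)q^n$ with probability at most $\exp(-2\gamma^2q^{n-1})$. A union bound gives an $f$ with $\dist(f)\ge\frac12-o(1)$.
\end{exmp}

\begin{exmp}\label{half}
Fix pointwise $\lfloor q/2\rfloor$ parallel hyperplanes, and permute the remaining points at random. Then
\[
\delta\ge\frac{\lfloor q/2\rfloor}{q}\cdot\frac{q^{n-k}-1}{q^n-1}\ge\frac1{6q^k}.
\]
The probability of agreeing with a given collineation on at least $a$ of the remaining points is at most $1/a!$. Taking $a=\lceil q^{n/2}\rceil$ gives an $f$ with $\dist(f)\ge\frac12-o(1)$.
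\end{exmp}

Examples~\ref{shear} and \ref{half} show that the order $q^{-\min(k,n-k)}$ in Corollary~\ref{threshold}(i) is optimal. When $q^{2k-n}\to\infty$, Example~\ref{shear} and Corollary~\ref{threshold}(ii) place the threshold at $(1+o(1))\rho$.

\begin{exmp}
A transposition fails to preserve exactly those $k$-flats that contain just one of its two points \cite[Lemma 6.1]{CHM}. Hence $1-\delta=2q^{k-n}(1-\rho)$, and $\eta\sim2q^{-n}=\dist(f)$ as $q^{n-k}\to\infty$. So the factor $1+o(1)$ in Theorem~\ref{main} is optimal.
\end{exmp}

\begin{exmp}\label{baer}
Let $n=2$ and $q=r^2$ with $r\ge3$. Since $|\mathrm{GL}(2,r)|>2(r^2-1)$, some $\F_r$-linear bijection $\phi$ of $\F_q$ is not semilinear over $\F_q$. The map $f(x,y)=(\phi(x),\phi(y))$ preserves the $q^{3/2}+q$ lines with slope in $\F_r\cup\{\infty\}$, so $\eta=O(q^{-1/2})$. But $f$ is additive and is not a collineation, so $\dist(f)\ge\frac12$. Thus Theorem~\ref{main} fails in the plane.
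\end{exmp}

\section{Inequalities for Incident Flats}

\begin{lem}\label{var}
Let $0\le j\le l\le n-1$, and let $W\subset X$ be a uniformly random incident pair of a $j$-flat and an $l$-flat. For real functions $\phi$ and $\psi$,
\[
\Var\E[\phi(W)\mid X]\le\kappa\Var\phi(W),\qquad
\Var\E[\psi(X)\mid W]\le\kappa\Var\psi(X),
\]
where $\kappa=2q^{j-l}$. For $j=0$ one may take $\kappa=1/v_l$.
\end{lem}

\begin{proof}
The two averaging operators are adjoint, so it is enough to prove the first inequality for $\phi$ of mean zero. If $j=0$, two random distinct points $x,y$ of $X$ form a uniform pair of distinct points of $\G$. Hence $\E\phi(x)\phi(y)\le0$, which gives $\kappa=1/v_l$.

Let $\G$ be projective, let $l=j+1$, and let $M$ be the incidence matrix of $j$-flats against $l$-flats. Then $MM^T-[n-j]I$ is the adjacency matrix of a Grassmann graph. By \cite[Theorem 9.3.3]{BCN}, its eigenvalues in decreasing order are $q^{i+1}[j+1-i][n-j-i]-[i]$ for $0\le i\le\min(j+1,n-j)$, and the first is simple. The two largest eigenvalues of $MM^T$ are therefore $[j+2][n-j]$ and $q[j+1][n-j-1]$. The second is less than $1/q$ times the first. Composing the averaging operators gives the constant $q^{j-l}$ for all $j\le l$. Equivalently,
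\[
\sum_X\Bigl(\sum_{W\subset X}\phi(W)\Bigr)^2\le q^{j-l}dd'\sum_W\phi(W)^2,
\]
where each $j$-flat lies in $d$ of the $l$-flats and each $l$-flat contains $d'$ of the $j$-flats.

In the affine case, extend $\phi$ by zero to the flats at infinity and apply this inequality. The number $d$ is unchanged, and an affine $l$-flat contains at least $d'/2$ affine $j$-flats. This costs a factor of at most 2.
\end{proof}

\begin{lem}\label{tail}
Let $\mathcal F$ contain a proportion $\alpha$ of the flats of some dimension. For a flat $Z$ of a second fixed dimension, let $\alpha_Z$ be the proportion of the incident flats of the first dimension that lie in $\mathcal F$. Suppose that $\alpha_Z$ has average at most $\alpha-\theta$, with $\theta>0$, on a set containing a proportion $\beta$ of the flats $Z$. Then, with $\kappa$ as in Lemma~\ref{var} for these two dimensions,
\[
\beta\le(1-\beta)\,\kappa\,\alpha(1-\alpha)/\theta^2 .
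\]
\end{lem}

\begin{proof}
The covariance of $\alpha_Z$ with the indicator of the set is at most $-\beta\theta$. By Cauchy--Schwarz and Lemma~\ref{var}, its square is at most $\beta(1-\beta)\kappa\alpha(1-\alpha)$.
\end{proof}

We write $\delta_Z$ for $\alpha_Z$ when $\mathcal F$ is the family of preserved $k$-flats.

\begin{lem}\label{descent}
If $\delta>\rho$ and $1\le j\le k$, then $1-\delta_j(f)\le2q^j\eta\,\delta_j(f)$.
\end{lem}

\begin{proof}
Suppose that a $j$-flat $W$ is an intersection of preserved $k$-flats. Then $f(W)$ is an intersection of flats and has $v_j$ points, so $W$ is preserved. Consequently, if $W$ is not preserved, all preserved $k$-flats containing $W$ contain some common point outside $W$. This gives
\[
\delta_W\le\frac{v_k-v_j}{v_n-v_j}\le\rho .
\]
Apply Lemma~\ref{tail} to the unpreserved $j$-flats, with $\theta=\delta-\rho$.
\end{proof}

For a set $B$ containing a proportion $\epsilon\le\frac14$ of the points, call a $k$-flat $X$ \emph{crowded} if $Y=|X\cap B|/v_k$ is at least $\frac12$. For crowded $X$ we have $(Y-\epsilon)^2\ge Y/8$. Since $\Var Y\le\epsilon/v_k$,
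\begin{equation}\label{crowded}
\E\bigl[Y\,\mathbf 1_{X\text{ crowded}}\bigr]\le\frac{8\epsilon}{v_k},
\qquad \Pr(X\text{ crowded})\le\frac{16\epsilon}{v_k}.
\end{equation}
If $f$ is the identity outside $B$, then every preserved $k$-flat $X$ that is not crowded satisfies $f(X)=X$. Indeed, two distinct $k$-flats share at most $v_k/2$ points.

\begin{lem}\label{sharpen}
Along any sequence of permutations with $\delta>\rho$, $\eta\to0$ and $\dist(f)\to0$, we have $\dist(f)\le(1+o(1))\eta$.
\end{lem}

\begin{proof}
Compose with a collineation so that the set $B$ of points moved by $f$ has proportion $\epsilon=\dist(f)$. We may assume $0<\epsilon\le\frac14$. Choose $x\in B$ at random, then a random $k$-flat $X$ through $x$, and let $\tau$ be the probability that $X$ is crowded. If $X$ is preserved and not crowded, it contains $f(x)\ne x$. Hence the average of $\delta_x$ over $B$ is at most $\rho+\tau$. We claim that $\tau=o(\delta-\rho)$.

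{\bf Case 1}. $\delta<\frac34$. Then $\eta\ge1/(4q^k(\delta-\rho))$, so \eqref{crowded} gives $\tau\le8/v_k\le32\eta(\delta-\rho)$.

{\bf Case 2}. $\delta\ge\frac34$. The expected number of points of $B\setminus\{x\}$ in $X$ is at most $\epsilon(v_k-1)$. A crowded $X$ has at least $\lceil v_k/2\rceil-1\ge(v_k-1)/3$ such points. Thus $\tau\le3\epsilon$, while $\delta-\rho\ge\frac14$.

The result now follows from Lemma~\ref{tail} with $\theta=\delta-\rho-\tau$ and $\kappa=1/v_k\le q^{-k}$.
\end{proof}

For hyperplanes, approximate agreement on points gives exact agreement on flats.

\begin{lem}\label{exact}
Let $f$ be a permutation of $\PG(n,q)$ that preserves at least $[n]+2q$ hyperplanes and differs from a collineation $g$ on at most $\frac1{24}$ of the points. Then $f(X)=g(X)$ for every preserved hyperplane $X$.
\end{lem}

\begin{proof}
Assume that $g$ is the identity. By \eqref{crowded}, at most $\frac23v_n/v_{n-1}\le q$ hyperplanes are crowded. So at least $[n]+q$ hyperplanes are fixed by $f$ as sets. Suppose that $X$ is preserved and $f(X)\ne X$. Each fixed hyperplane meets $X$ in one of the $[n]$ hyperplanes $W$ of $X$. If two fixed hyperplanes contain $W$, then $f(W)=W$, whence $W=X\cap f(X)$. There are therefore at most $([n]-1)+q$ fixed hyperplanes, a contradiction.
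\end{proof}

\section{When Almost All Collinear Triples Are Preserved}

From now on we work with sequences of spaces and maps, in which all parameters may vary. ``Almost all'' means a proportion $1-o(1)$, and ``w.h.p.'' means with probability $1-o(1)$.

We use the linearity test of Blum, Luby and Rubinfeld \cite{BLR}: if a map $h$ between finite abelian groups satisfies $h(u+w)=h(u)+h(w)$ for almost all pairs $(u,w)$, then it agrees with a homomorphism at almost all points. The connection between linearity testing and the fundamental theorem is also noted in \cite{KLOS}.

\begin{lem}\label{linear}
Let $V$ be a finite vector space over $\F_q$ and let $h:V\to V$. Suppose that, for random $u,w\in V$ and $t\in\F_q^*$, the following hold w.h.p.:
\begin{enumerate}
\item[(a)] $h(u+w)=h(u)+h(w)$;
\item[(b)] $h(tu)\in\F_q\,h(u)$;
\item[(c)] $h(u)$ and $h(w)$ are linearly independent.
\end{enumerate}
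Then $h$ agrees with a semilinear map at almost all points.
\end{lem}

\begin{proof}
By (a), $h$ agrees at almost all points with an additive map $G$, which inherits (b) and (c). For almost all $t\in\F_q^*$, at least $\frac9{10}$ of the vectors $u$ satisfy $G(tu)=s(u)G(u)$ for some scalar $s(u)$. Fix such a $t$. With probability more than $\frac12$, all of $u$, $w$, $u+w$ have this property and $G(u),G(w)$ are independent. Additivity then gives $s(u)=s(u+w)=s(w)$. Fixing a suitable $w$, we find a scalar $\sigma(t)$ such that
\begin{equation}\label{semi}
G(tu)=\sigma(t)G(u)
\end{equation}
for more than half of all $u$. These $u$ form a subgroup, so \eqref{semi} holds on $V$.

The $t\in\F_q$ for which such a scalar exists form a subring, hence a subfield, on which $\sigma$ is a ring homomorphism. This subfield contains more than half of $\F_q^*$, so it is $\F_q$.
\end{proof}

The choice of representatives in the next proof is taken from the standard proof of the fundamental theorem; see \cite{Fau}.

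\begin{lem}\label{triples}
Suppose that $q^{n-1}\to\infty$ and that a permutation $f$ of $\PG(n,q)$ maps almost all triples of distinct collinear points to collinear triples. Then $\dist(f)\to0$.
\end{lem}

\begin{proof}
Let $V=\F_q^{n+1}$, and write $f(u)$ for the image of the point $\langle u\rangle$. Choose $e,u,w\in V$ at random. W.h.p.\ the points $f(e),f(u),f(w)$ are not collinear, and each of
\begin{gather*}
(e,u,u+e),\quad(e,w,w+e),\quad(e,u+w,u+w+e),\\
(u,w,u+w),\quad(u,w+e,u+w+e),\quad(w,u+e,u+w+e)
\end{gather*}
is mapped to three distinct collinear points. Fix $e$ so that this holds for almost all $(u,w)$, and let $f(e)=\langle e'\rangle$. Whenever $f(e),f(u),f(u+e)$ are distinct and collinear, let $h(u)$ be the unique vector with
\[
f(u)=\langle h(u)\rangle,\qquad f(u+e)=\langle h(u)+e'\rangle .
\]
Otherwise put $h(u)=0$. Conditions (b) and (c) of Lemma~\ref{linear} are clear.

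For almost all $(u,w)$, the vectors $e',h(u),h(w)$ are independent, and the last two triples give
\[
f(u+w+e)=\langle h(u),h(w)+e'\rangle\cap\langle h(w),h(u)+e'\rangle=\langle h(u)+h(w)+e'\rangle .
\]
This point is also $\langle h(u+w)+e'\rangle$, and $h(u+w)\in\langle h(u),h(w)\rangle$. Hence (a) holds.

So there is a semilinear $G$ with $f(u)=\langle G(u)\rangle$ for almost all $u$. If $G(z)=0$ with $z\ne0$, then $f(u)=f(u+z)$ for almost all $u$, contrary to the injectivity of $f$. Thus $G$ induces a collineation.
\end{proof}

\section{Proof of Rigidity for $n\ge3$}

The following observation also occurs in the proof of \cite[Lemma 8.3]{CHM}.

\begin{lem}\label{triangle}
If a plane $\pi$ of $\G$ contains three preserved lines forming a triangle, then some plane $\pi'$ contains the images of all but at most three of the preserved lines of $\pi$.
\end{lem}

\begin{proof}
The images of the three sides form a triangle, which spans a plane $\pi'$. A preserved line meeting the union of the sides in two or more points has its image in $\pi'$. Any other line of $\pi$ passes through a vertex and is parallel to the opposite side.
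\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to show that $\eta\to0$ implies $\dist(f)\to0$. Lemma~\ref{sharpen} then gives the second assertion, and the first follows because $\dist(f)\le1$. Passing to subsequences, we may assume that $\G$ is always affine or always projective, and that each of $q$ and $n$ is constant or tends to infinity. Write $\delta_j=\delta_j(f)$.

{\bf Case 1}. $q$ is constant. By Lemma~\ref{descent}, $\delta_1\to1$, and also $\delta_2\to1$ if $\G=\AG(n,2)$. If $n$ is constant, these proportions are eventually 1 and the classical theorem applies. So let $n\to\infty$. In the projective case Lemma~\ref{triples} applies.

In the affine case, we claim that $f$ maps almost every plane semi-affinely onto a plane. For $q=2$ this holds because every bijection between binary affine planes is affine. For $q\ge3$, almost every plane $\pi$ has all its lines preserved. Each point of $\pi$ is on at least four of them, so $f(\pi)$ is a plane by Lemma~\ref{triangle}, and the classical theorem proves the claim.

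For random $x_0,u,w$, the flat $x_0+\langle u,w\rangle$ is w.h.p.\ a plane, and it is then uniformly distributed. We can therefore fix $x_0$ so that $h(u)=f(x_0+u)-f(x_0)$ satisfies the hypotheses of Lemma~\ref{linear}. The resulting semilinear map is injective on more than half of the space, hence bijective. Thus $\dist(f)\to0$.

{\bf Case 2}. $q\to\infty$. Lemma~\ref{descent} gives $\delta_1\ge1/(1+2q\eta)$, so
\begin{equation}\label{many}
q\delta_1\to\infty .
\end{equation}
Call a plane \emph{rich} if a proportion at least $\delta_1/2$ of its lines are preserved. By Lemma~\ref{tail}, all but a proportion $8/(q\delta_1)=o(1)$ of the planes are rich.

Eventually a rich plane $\pi$ has more than $3q$ preserved lines. Two of them meet, and at most $3q$ lines of $\pi$ pass through their common point or are parallel to one of them. So $\pi$ contains a triangle of preserved lines. Let $\pi'$ be given by Lemma~\ref{triangle}. A proportion at least $\delta_1/4$ of the lines of $\pi$ are mapped into $\pi'$. By Lemma~\ref{tail} inside $\pi$, these lines cover all but a proportion $4/(q\delta_1)$ of its points. Thus $f$ maps almost all of $\pi$ into $\pi'$.

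Choose a random triple $x,y,z$ of distinct collinear points, and two independent random planes $\pi_1,\pi_2$ through their line. Since $n\ge3$, w.h.p.\ these planes are distinct and rich, and $f(x),f(y),f(z)\in\pi_1'\cap\pi_2'$. We cannot have $\pi_1'=\pi_2'$, since that plane would contain the images of $(2-o(1))q^2$ points. Hence $f(x),f(y),f(z)$ are collinear w.h.p. In the projective case, Lemma~\ref{triples} finishes the proof.

In the affine case, extend $f$ by the identity on the hyperplane at infinity $H_\infty$. Almost all collinear triples of $\PG(n,q)$ are affine, so by Lemma~\ref{triples} some projective collineation $g$ agrees with $f$ at almost all points. It remains to show that $H=g^{-1}(H_\infty)$ equals $H_\infty$.

Suppose not. By \eqref{crowded}, all but a proportion $O(1/q)$ of the affine lines contain two points at which $f=g$. If such a line $L$ is preserved, then $g$ maps its projective closure to that of $f(L)$. The lines with point at infinity in $H$ have proportion at most $1/q$. Any other such $L$ meets $H$ in an affine point $x$, and its closure contains $g^{-1}(f(x))$. This point differs from $x$, because $g(x)\in H_\infty$. So $x$ determines $L$, and there are at most $q^{n-1}$ such lines among the $q^{n-1}[n]$ affine lines. Altogether $\delta_1=O(1/q)$, contradicting \eqref{many}.
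\end{proof}

\section{Proof of Rigidity for $n=2$}

Consider a sequence of permutations $f$ of $\PG(2,q)$, with $q\to\infty$, whose sets $\cL$ of preserved lines satisfy $|\cL|\ge q^{8/5}\log q$. We shall verify the hypothesis of Lemma~\ref{triples}. The idea is to compare cross-ratios before and after applying $f$. We show that few pairs of values occur, and deduce that a typical pair of points lies in a collinear set of size much larger than $\sqrt q$ whose image is collinear.

Let $\cL_x$ be the set of preserved lines through $x$, and let $t$ be the mean of $|\cL_x|$. Then
\begin{equation}\label{t}
t\ge\frac{|\cL|}{q+1}\ge\tfrac12q^{3/5}\log q .
\end{equation}
Call $x$ \emph{regular} if $t/2\le|\cL_x|\le2t$. By Lemma~\ref{var}, the variance of $|\cL_x|$ is at most $t$, so almost all points are regular.

A \emph{fan} is an ordered triple $F=(L_1,L_2,L_3)$ of distinct preserved lines through a regular point $x$, its \emph{vertex}. For a regular point $P$, let $\Omega_P$ be the set of fans none of whose lines contains $P$. Each regular $x\ne P$ is the vertex of $\Theta(t^3)$ fans in $\Omega_P$, so $|\Omega_P|=\Theta(q^2t^3)$. The \emph{colour} of $F\in\Omega_P$ is the pair of cross-ratios
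\[
\Bigl(\CR\bigl(L_1,L_2,L_3,\overline{xP}\bigr),\
\CR\bigl(f(L_1),f(L_2),f(L_3),\overline{f(x)f(P)}\bigr)\Bigr).
\]
For $N\in\cL_P$, the \emph{trace} of $F$ on $N$ is $(a_1,a_2,a_3)$, where $a_i=L_i\cap N$. If $x\notin N$, the $a_i$ are distinct and the colour equals
\[
\bigl(\CR(a_1,a_2,a_3,P),\ \CR(f(a_1),f(a_2),f(a_3),f(P))\bigr).
\]
In that case all fans with the same trace as $F$ have the same colour.

The two incidence counts in the next proof are finite analogues of the projection estimates of Kaufman \cite{Kau} and Falconer \cite{Fal}.

\begin{lem}\label{colours}
Uniformly over regular points $P$, almost all fans of $\Omega_P$ lie in colour classes of size at least $t^4/\log^3q$.
\end{lem}

\begin{proof}
Take an arbitrary regular point $P$ in each plane of the sequence. Choose $F\in\Omega_P$ and $N\in\cL_P$ uniformly and independently. For nonnegative random variables, write $A\lesssim B$ if for each $\epsilon>0$ there is a constant $c$ with $\Pr(A>cB)\le\epsilon$ for all large $q$. We use Markov's inequality and the following fact:
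\begin{quote}
$(*)$ If a finite set $\Omega$ is split into at most $m$ parts, then the part containing a random element has size less than $\epsilon|\Omega|/m$ with probability at most $\epsilon$.
\end{quote}
The vertex $x$ of $F$ lies on $N$ with probability at most $2/t$, and we disregard this event.

Let $K$ be the colour class of $F$. For $i=1,2$, let $n_i$ be the number of fans in $K$ with the same $i$th line as $F$, and put $e_i(F)=\lfloor\log_2n_i\rfloor$. Each $e_i$ takes $O(\log q)$ values. Let $R$ be the set of fans in $\Omega_P$ with the same trace on $N$ as $F$ and the same values of $e_1$ and $e_2$. Thus $R\subset K$. Let $s_i$ be the number of distinct $i$th lines of fans in $R$, and let $d_i$ be the number of fans in $R$ with the same $i$th line as $F$.

Given $N$, there are at most $q^3$ traces, and at most $|\cL|q^2=O(tq^3)$ possible pairs of a trace and an $i$th line. Apply $(*)$ to the two corresponding partitions of $\Omega_P$, each refined by $(e_1,e_2)$, and then to the partition of $R$ by $i$th lines. This gives
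\begin{equation}\label{sizes}
|R|\gtrsim\frac{t^3}{q\log^2q},\qquad
d_i\gtrsim\frac{t^2}{q\log^2q},\qquad
d_i\gtrsim\frac{|R|}{s_i}.
\end{equation}
In particular $d_i\ge2$ w.h.p.

We first bound $d_i$ from above. Fix $F$, and let $F'=(L_1,L_2',L_3')\ne F$ have the same trace as $F$ on some $N\in\cL_P$ with $x\notin N$. A fan is determined by its first two lines and such a trace, so $L_2'\ne L_2$. Then $N$ is the line joining $P$ to $L_2\cap L_2'$, so $F'$ determines $N$. It follows that the sum of $d_1-1$ over these $N$ is at most $n_1$. The same argument works for $i=2$. Hence
\begin{equation}\label{d}
d_i\lesssim n_i/t .
\end{equation}

Next we bound $s_i$. Let $Y$ be any nonempty set of lines not through $P$, and let $y(a)$ be the number of its lines through the point $a$. For each of the $q+1$ lines $N'$ through $P$, we have $\sum_{a\in N'}y(a)^2\ge|Y|^2/q$. Since two distinct lines meet exactly once, these $q+1$ sums add up to $|Y|^2+q|Y|$. Subtracting the lower bounds for $N'\notin\cL_P$, we obtain
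\begin{equation}\label{projection}
\frac1{|Y|\,|\cL_P|}\sum_{L\in Y}\ \sum_{N'\in\cL_P}y(L\cap N')\le\frac{|Y|}q+\frac q{|\cL_P|}.
\end{equation}
Condition on the colour of $F$ and on $e_i(F)$, and let $Y$ be the set of $i$th lines of fans with these data. Each line of $Y$ is the $i$th line of between $2^{e_i}$ and $2^{e_i+1}$ such fans. So $|Y|n_i\le2|K|$, and $L_i$ takes each value in $Y$ with conditional probability at most $2/|Y|$. Moreover $s_i\le y(L_i\cap N)$. By \eqref{projection},
\begin{equation}\label{s}
s_i\lesssim\frac{|K|}{qn_i}+\frac qt\qquad(i=1,2).
\end{equation}

Finally, $|R|\le s_1s_2$. Let $i$ be an index with $s_i\ge|R|^{1/2}$. By \eqref{t} and \eqref{sizes},
\[
\frac{s_i}{q/t}\gtrsim\frac{t^{5/2}}{q^{3/2}\log q}\to\infty .
\]
For this index the term $q/t$ in \eqref{s} can therefore be dropped. Combining \eqref{sizes}, \eqref{d} and \eqref{s},
\[
\frac{t^3}{q\log^2q}\lesssim|R|\lesssim s_id_i\lesssim\frac{|K|}{qt}.
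\]
Thus $|K|\gtrsim t^4/\log^2q$, which proves the lemma.
\end{proof}

A \emph{block} is a set $\ell\cap f^{-1}(\ell')$ with at least two points, where $\ell$ and $\ell'$ are arbitrary lines. Two distinct points $x,y$ lie in exactly one block, denoted $B(x,y)$. Call a block \emph{large} if it has at least $q^{11/20}$ points.

\begin{lem}\label{blocks}
The block $B(x,P)$ is large for almost all pairs of distinct points $x,P$.
\end{lem}

\begin{proof}
By Lemma~\ref{colours} and \eqref{t}, there is a number $H=\Theta(q^{7/5}\log^2q)$ such that, for each regular $P$, some set of at most $H$ colours accounts for almost all of $\Omega_P$. Hence almost every pair $(x,P)$ of distinct regular points has the following property: some set of at most $H$ colours accounts for at least half of the fans of $\Omega_P$ with vertex $x$.

Fix a regular $x$. The set of these fans and their colours depend on $P$ only through the pair of lines
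\[
z(P)=\bigl(\overline{xP},\ \overline{f(x)f(P)}\bigr).
\]
Call a value of $z$ \emph{good} if the property above holds for it. Since $t^3/H\to\infty$, Cauchy--Schwarz shows that, for each good $z$, at least $ct^6/H$ pairs of distinct fans with vertex $x$ have equal colours, where $c>0$ is a constant.

On the other hand, two distinct fans $F,F'$ with vertex $x$ have equal colours for at most four values of $z$. Indeed, the projectivity of the pencil at $x$ taking $F$ to $F'$ is not the identity, so it fixes at most two lines. Equality of the first cross-ratios says that it fixes $\overline{xP}$. The same reasoning applies in the pencil at $f(x)$. As there are $O(t^6)$ pairs of fans with vertex $x$, there are $O(H)$ good values of $z$.

The points $P'\ne x$ with $z(P')=z(P)$ are exactly those of $B(x,P)\setminus\{x\}$. So the number of $P$ for which $z(P)$ is good but $B(x,P)$ is not large is $O(Hq^{11/20})=o(q^2)$.
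\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Suppose first that $\G=\PG(2,q)$, and consider any sequence as above. Put $b=\lceil2(q+1)q^{-11/20}\rceil$, so that $b^2=o(q)$. Distinct blocks share at most one point, so $b$ large blocks cover at least $2(q+1)-\binom b2>q+1$ points. Thus every line contains fewer than $b$ large blocks, and only $o(q)$ of its points lie in two of them.

Let $x,y,z$ be a random triple of distinct collinear points. By Lemma~\ref{blocks}, w.h.p.\ both $B(x,y)$ and $B(x,z)$ are large. By the previous paragraph they coincide w.h.p., and then $f(x),f(y),f(z)$ are collinear. Lemma~\ref{triples} gives $\dist(f)\to0$. Since the sequence was arbitrary, Lemma~\ref{exact} yields the required $g$ for all sufficiently large $q$.

Now let $\G=\AG(2,q)$. Two preserved lines are parallel if and only if their images are. So $f$ extends to a permutation of $\PG(2,q)$ that preserves the closure of every preserved line and maps the line at infinity to itself. The collineation $g$ supplied by the projective case fixes the line at infinity, so it is semi-affine.

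In either geometry, a point $x$ with $f(x)\ne g(x)$ lies on at most one preserved line, so $\delta_x\le1/(q+1)=\rho$. Lemma~\ref{tail} gives $\dist(f)\le\eta$.
\end{proof}

By duality, our theorems say that large point sets embed in only one way. Uniqueness of embeddings has been studied under structural hypotheses by Kantor \cite{Kan}, and by Geelen and Whittle \cite{GW}, who proved it for 3-connected $\F_q$-representable matroids with a $\PG(2,q)$-minor. The next statement assumes only a bound on size. Its interest is in low rank, where such a minor need not exist.

\begin{cor}\label{matroid}
There is an absolute constant $C_1$ with the following property. Let $S\subset\PG(n,q)$, where either $n\ge3$ and $|S|\ge[n]+C_1q^{n/2}$, or $n=2$, $q\ge q_0$ and $|S|\ge q^{8/5}\log q$. Then every matroid isomorphism $\theta$ from $S$ to a subset of $\PG(n,q)$ extends to a collineation.
\end{cor}

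\begin{proof}
Regard $S$ and $\theta(S)$ as sets of hyperplanes in the dual space. The number of points lying on all members of a subset $T$ depends only on the rank of $T$. By inclusion--exclusion, the number of points lying on exactly the members $T$ of $S$ equals the number lying on exactly the members $\theta(T)$ of $\theta(S)$. Hence some permutation $f$ satisfies $f(X)=\theta(X)$ for all $X\in S$.

For $n=2$, apply Theorem~\ref{plane}. For $n\ge3$, let $f$ preserve $[n]+E$ hyperplanes, so that $E\ge C_1q^{n/2}$. Since $\rho\le[n]/v_n$ and $v_n\le2q^n$,
\[
\eta\le\frac{2q([n]+E)}{E^2}\le\frac4{C_1^2}+\frac2{C_1}.
\]
For large $C_1$, Theorem~\ref{main} and Lemma~\ref{exact} finish the proof.
\end{proof}

\noindent{\bf Remark}. Theorem~\ref{plane} and Example~\ref{baer} place the critical exponent for the plane between $3/2$ and $8/5$. We expect that it is $3/2$, but have not proved this. Theorem~\ref{main} gives the order of the threshold in every other dimension.

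\end{document}
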